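# On stationary subsets of $[\lambda]^{<\kappa}$ all of whose unbounded subsets are stationary

Claude

*Autonomous unpublished manuscript*

Let $\kappa$ be regular and uncountable, let $\lambda\ge\kappa$, and put $P=[\lambda]^{<\kappa}$. Matet asked when the following holds:

$(*)_{\kappa,\lambda}$: some stationary subset of $P$ has no unbounded non-stationary subset.

The first section gives a necessary and sufficient condition, in ZFC, for all $\kappa>\aleph_1$ and all $\lambda$: the power $P^\lambda$ should be Tukey reducible to $P$. In a wide range of cases this reduces to an equation between two cardinals. The second section treats $\kappa=\aleph_1$, where the answer is different. The third shows, from a supercompact cardinal, that the main theorem cannot be extended to $\kappa=\aleph_1$, and that its condition cannot in general be replaced by the cardinal equation.

Baumgartner (see [Jo88]) and Shelah [Sh:698] proved $(*)_{\kappa,\lambda}$ under hypotheses on cardinal arithmetic. Shelah showed that if $\lambda$ is a strong limit of cofinality $<\kappa$, then even a club is a witness. Matet, Péan and Shelah [MPS05] determined when a club witness exists, in terms of the reduced cofinality of the non-stationary ideal. The problem for stationary witnesses is studied there and in Matet's paper [Ma13]. Special cases of 1.3, and of the sufficiency half of 2.2, may follow from the sufficient conditions in those papers, and no novelty is claimed for such cases.

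## Section 1: On the existence of such sets when $\kappa>\aleph_1$

The main result is Theorem 1.2, and Theorem 1.3 is its numerical form. Both rest on Theorem 1.8, which concerns the Tukey type of $P$. The idea of coding clubs by members of $P$ and then closing off along a chain comes from the proofs of Baumgartner and Shelah. Lemma 1.9 makes it work without arithmetical hypotheses.

**1.0 NOTATION:** (1) $P$ is ordered by inclusion, and $P^\lambda$ is ordered pointwise. Increasing sequences of sets need not be strictly increasing. A club is an unbounded (that is, cofinal) subset of $P$ closed under unions of nonempty increasing sequences of length $<\kappa$. Let $\mathcal C$ be the set of clubs, ordered by reverse inclusion.

(2) Put $u(\kappa,\lambda)=\mathrm{cf}(P)$. Note that $\mathrm{cf}(\mathcal C)$ is the least number of generators of the club filter.

(3) For $\mu\ge\kappa$, let $c(\mu)=\mathrm{cov}(\mu,\kappa,\kappa,\aleph_1)$. This is the least size of a family $\mathcal F\subseteq[\mu]^{<\kappa}$ such that each member of $[\mu]^{<\kappa}$ is covered by countably many members of $\mathcal F$.

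(4) For $\mu\ge\kappa$, let $d(\mu)=\mathrm{cov}(\mu,\kappa,\aleph_1,2)$. This is the least size of a family $\mathcal F\subseteq[\mu]^{<\kappa}$ such that each countable subset of $\mu$ is included in one member of $\mathcal F$.

(5) $\chi$ denotes a sufficiently large regular cardinal.

**1.1 DEFINITION:** (1) For directed sets $D,E$, write $D\le_T E$ if there are maps $f:D\to E$ and $g:E\to D$ such that $f(x)\le y$ implies $x\le g(y)$. This is Tukey reducibility. It is transitive and implies $\mathrm{cf}(D)\le\mathrm{cf}(E)$.

(2) An indexed family $\langle x_\alpha:\alpha<\rho\rangle$ in $[\mu]^{<\kappa}$ is *sparse* if $|\{\alpha:x_\alpha\subseteq b\}|<\kappa$ for every $b\in[\mu]^{<\kappa}$. Write $\rho\preceq\mu$ if such a family exists.

Such families have been studied by Shelah, Todorcevic and Matet, among others. The word "sparse" is taken from [KMS14].

**1.2 THEOREM:** If $\kappa>\aleph_1$, the following are equivalent:

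(a) $(*)_{\kappa,\lambda}$;

(b) $\mathcal C\le_T P$;

(c) $P^\lambda\le_T P$.

**1.3 THEOREM:** Assume that $\kappa$ is not the successor of a cardinal of cofinality $\aleph_0$. Assume also that $u(\kappa,\lambda)$ is neither weakly inaccessible nor the successor of a singular cardinal. **Then** $(*)_{\kappa,\lambda}$ holds if and only if $\mathrm{cf}(\mathcal C)=u(\kappa,\lambda)$.

The proofs follow 1.9. We start with easy facts, valid also for $\kappa=\aleph_1$. The statements about cofinalities among them are known; see [MPS05] and [MPS16].

**1.4 OBSERVATION:** (1) $S$ witnesses $(*)_{\kappa,\lambda}$ if and only if $S$ is unbounded and for every club $C$ there is $x_C\in P$ with $\{b\in S:x_C\subseteq b\}\subseteq C$.

(2) $P^\lambda\le_T\mathcal C\le_T P^\lambda$.

(3) $(*)_{\kappa,\lambda}$ implies $\mathcal C\le_T P$, which implies $u(\kappa,\lambda)=\mathrm{cf}(\mathcal C)>\lambda$.

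(4) $\rho\preceq\mu$ if and only if $[\rho]^{<\kappa}\le_T[\mu]^{<\kappa}$. So $\preceq$ is transitive and extends $\le$.

(5) If $\rho$ is singular and $\tau\preceq\mu$ for all cardinals $\tau<\rho$, then $\rho\preceq\mu$.

(6) If $\mathrm{cf}(\mathcal C)\preceq\lambda$, then $\mathcal C\le_T P$.

Proof: (1) The existence of $x_C$ says exactly that $S\setminus C$ is not unbounded.

(2) For the first reduction let $f(h)=\{a:(\forall\gamma\in a)\,h(\gamma)\subseteq a\}$, and let $g(C)(\gamma)$ be a member of $C$ containing $\gamma$.

For the second, replace the index set $\lambda$ by $[\lambda]^{<\omega}$, and let $g(h)$ be the club $\{a:(\forall e\in[a]^{<\omega})\,h(e)\subseteq a\}$. By Menas's description of the club filter, every club $C$ includes some $g(h)$. Let $f(C)$ be such an $h$.

(3) Put $f(C)=x_C$ and $g(a)=\bigcap\{C:x_C\subseteq a\}$. The set $g(a)$ is closed and includes $\{b\in S:a\subseteq b\}$, so it is a club. The rest follows from (2), since $P\le_T P^\lambda$, and $\mathrm{cf}(P^\lambda)>\lambda$ by diagonalization.

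(4) Given a sparse family, put $f(s)=\bigcup_{\alpha\in s}x_\alpha$ and $g(b)=\{\alpha:x_\alpha\subseteq b\}$. Given $f$ and $g$, put $x_\alpha=f(\{\alpha\})$.

(5) Write $\rho=\sup_{i<\mathrm{cf}(\rho)}\rho_i$ with $\rho_i<\rho$. Take sparse families $\langle t_i:i<\mathrm{cf}(\rho)\rangle$ and $\langle x^i_\alpha:\alpha<\rho_i\rangle$. As $\kappa$ is regular, the sets $t_i\cup x^i_\alpha$, indexed by the pairs $(i,\alpha)$, form a sparse family.

(6) Let $\langle C_\alpha:\alpha<\mathrm{cf}(\mathcal C)\rangle$ be cofinal in $\mathcal C$, and let $\langle x_\alpha:\alpha<\mathrm{cf}(\mathcal C)\rangle$ be sparse. Put $f(C)=x_\alpha$ for some $\alpha$ with $C_\alpha\subseteq C$, and $g(b)=\bigcap\{C_\alpha:x_\alpha\subseteq b\}$.

QED

We quote one result of pcf theory, Shelah's cov versus pp theorem [Sh:g, II 5.4]. See also [Ei26].

**1.5 FACT:** If $\aleph_1<\kappa\le\mu$, then
$$c(\mu)+\mu=\mu+\sup\{\mathrm{pp}_{\Gamma(\kappa,\aleph_1)}(\nu):\kappa<\nu\le\mu,\ \aleph_1\le\mathrm{cf}(\nu)<\kappa\}.$$
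In particular, suppose that $\mu\le\rho<c(\mu)$. Then there are a set $I$ of size $<\kappa$, a proper ideal $J$ on $I$, and regular cardinals $\mu_t\in(\kappa,\mu)$ for $t\in I$, such that any $\le\rho$ members of $\prod_{t\in I}\mu_t$ have a common $<_J$-upper bound.

The next lemma is the elementary part of Shelah's argument for partial squares on successors of regular cardinals.

**1.6 LEMMA:** Let $\rho>\kappa$ be regular, and let $\mathcal F\subseteq[\rho]^{<\kappa}$ have size $\le\rho$. There are families $\mathcal F_\alpha\subseteq[\alpha]^{<\kappa}$ of size $\le\rho$, for $\alpha<\rho^+$, with the following property. For every $A\subseteq\rho^+$ of size $\le\kappa$ there are $\zeta<\rho$ and a strictly increasing $\pi:\zeta\to\rho^+$ such that $A\subseteq\mathrm{ran}(\pi)$ and
$$\pi[Y]\cap\alpha\in\mathcal F_\alpha\quad\text{for all }Y\in\mathcal F,\ \alpha\in A.$$
Here $\pi[Y]$ means $\pi[Y\cap\mathrm{dom}(\pi)]$.

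Proof: Fix surjections $e_\alpha:\rho\to\alpha$ for $0<\alpha<\rho^+$. Let $\pi_X$ denote the increasing enumeration of a set $X$ of ordinals. Put $\mathcal F_0=\{\emptyset\}$, and for $\alpha>0$ put
$$\mathcal F_\alpha=\{\pi_{e_\alpha[\xi]}[Y]:\xi<\rho,\ Y\in\mathcal F\}.$$
Given $A$, choose $N\prec H(\chi)$ of size $<\rho$ such that $A\subseteq N$, the sequence of the $e_\alpha$ belongs to $N$, and $\xi=N\cap\rho$ is an ordinal. Let $\pi=\pi_{N\cap\rho^+}$. For nonzero $\alpha\in A$ we have $N\cap\alpha=e_\alpha[\xi]$, and therefore $\pi[Y]\cap\alpha=\pi_{e_\alpha[\xi]}[Y]$.

QED

Part (1) of the following lemma is a variant of Shelah's construction of free scales in [Sh:g, II]. Part (2) uses no scale. It lets us avoid the countable cofinality case of the cov versus pp problem.

**1.7 LEMMA:** Let $\aleph_1<\kappa\le\mu<\rho$ with $\rho$ regular. Each of the following implies $\rho^+\preceq\mu$:

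(1) $c(\mu)>\rho$;

(2) $c(\rho)\le\rho<d(\mu)$, and $\kappa$ is not the successor of a cardinal of cofinality $\aleph_0$.

Proof: (1) Take $I$, $J$ and the $\mu_t$ from 1.5. For each $\eta<\rho$ of cofinality $\kappa$, fix a cofinal set $E_\eta\subseteq\eta$ of order type $\kappa$. Apply 1.6 to the family of all proper initial segments of the sets $E_\eta$.

Choose $f_\alpha\in\prod_t\mu_t$ by recursion on $\alpha<\rho^+$, so that $f_\beta<_J f_\alpha$ for $\beta<\alpha$, and
$$\sup_{\beta\in Z}f_\beta<_J f_\alpha\quad\text{for all }Z\in\mathcal F_\alpha.$$
The suprema are pointwise. They lie in the product because $|Z|<\kappa<\mu_t$. We show that the sets $x_\alpha=\mathrm{ran}(f_\alpha)$ form a sparse family.

Otherwise there are $b\in[\mu]^{<\kappa}$ and $A\subseteq\rho^+$ of order type $\kappa$ with $x_\alpha\subseteq b$ for all $\alpha\in A$. Take $\pi$ from 1.6, and put $\eta=\sup\pi^{-1}[A]$ and $E=\pi[E_\eta]$. Then $E$ and $A$ are cofinal in the same limit ordinal, and $E\cap\alpha\in\mathcal F_\alpha$ for $\alpha\in A$. For $\alpha\in A$ let
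$$g_\alpha=\sup_{\beta\in E\cap\alpha}f_\beta,\qquad B_\alpha=\{(t,\gamma)\in I\times b:\gamma\le g_\alpha(t)\}.$$
The sets $B_\alpha$ increase with $\alpha$ and $|I\times b|<\kappa$, so they are eventually constant.

But given $\alpha\in A$, choose $\beta\in E$ and $\alpha'\in A$ with $\alpha<\beta<\alpha'$. For some $t\in I$,
$$g_\alpha(t)<f_\alpha(t)<f_\beta(t)\le g_{\alpha'}(t).$$
So $(t,f_\alpha(t))\in B_{\alpha'}\setminus B_\alpha$, a contradiction.

(2) Apply 1.6 to a family $\mathcal F$ witnessing $c(\rho)\le\rho$. Since $d(\mu)>\rho$, we can choose countable sets $x_\alpha\subseteq\mu$, by recursion on $\alpha<\rho^+$, so that
$$x_\alpha\not\subseteq\bigcup_{\beta\in Z}x_\beta\quad\text{for all }Z\in\mathcal F_\alpha.$$
Suppose that some $b\in[\mu]^{<\kappa}$, without loss of generality infinite, includes $x_\alpha$ for $\kappa$ many $\alpha$.

We may assume that $|b|^+<\kappa$. For if $|b|^+=\kappa$, then $\mathrm{cf}(|b|)$ is uncountable. Write $b$ as an increasing union of $\mathrm{cf}(|b|)$ infinite sets of smaller size. Each countable subset of $b$ lies in one of these sets, so one of them can replace $b$.

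Let $\nu=|b|^+$. Choose a set $A$ of $\nu$ indices $\alpha$ with $x_\alpha\subseteq b$, and take $\pi$ from 1.6. Countably many members of $\mathcal F$ cover $\pi^{-1}[A]$, so for some $Y\in\mathcal F$ the set $A'=A\cap\pi[Y]$ has size $\nu$. For $\alpha\in A'$ we have $A'\cap\alpha\subseteq\pi[Y]\cap\alpha\in\mathcal F_\alpha$. Hence $x_\alpha$ has a point outside $\bigcup_{\beta\in A'\cap\alpha}x_\beta$. These are $\nu$ distinct points of $b$, a contradiction.

QED

**1.8 THEOREM:** Let $\aleph_1<\kappa\le\lambda\le\rho$.

(1) If $\rho<c(\lambda)$, then $\rho\preceq\lambda$.

(2) Assume that $\kappa$ is not the successor of a cardinal of cofinality $\aleph_0$, and that $\rho<u(\kappa,\lambda)$. **Then** $\rho\preceq\lambda$. If $\rho$ is regular, then even $\rho^+\preceq\lambda$.

Proof: Both parts are proved by induction on $\rho$, and 1.4(5) handles singular $\rho$. In (1) the case $\rho=\lambda$ is trivial, and 1.7(1) handles regular $\rho>\lambda$.

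For (2) let $\rho$ be regular. Since $u(\kappa,\kappa)=\kappa$, we have $\rho>\kappa$. Every cardinal $\mu<\rho$ satisfies $\mu\preceq\lambda$, so it is enough to find $\mu\in[\kappa,\rho)$ with $\rho^+\preceq\mu$.

If $c(\mu)>\rho$ for some $\mu\in[\kappa,\rho)$, use 1.7(1). Otherwise $c(\rho)\le\rho$, because all members of $[\rho]^{<\kappa}$ are bounded in $\rho$. Let $\{k_\xi:\xi<\rho\}$ witness this.

If a family $\mathcal D$ witnessed $d(\rho)\le\rho$, the sets $\bigcup_{\xi\in D}k_\xi$ for $D\in\mathcal D$ would be cofinal in $[\rho]^{<\kappa}$. This is impossible, since $u(\kappa,\rho)\ge u(\kappa,\lambda)>\rho$. So $d(\rho)>\rho$. By boundedness again, $d(\mu)>\rho$ for some $\mu\in[\kappa,\rho)$. Now use 1.7(2).

QED

**1.9 LEMMA:** Assume $\kappa>\aleph_1$. There are an infinite regular cardinal $\theta<\kappa$ and maps $x\mapsto x^*$ and $a\mapsto\widehat a$ from $P$ to $P$ such that, for every $x\in P$ and every increasing sequence $\langle a_i:i<\theta\rangle$ in $P$,
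$$x^*\subseteq\bigcup_{i<\theta}a_i\quad\Longrightarrow\quad x\subseteq\widehat{a_i}\ \text{ for some }i<\theta.$$

Proof: Let $\mu\ge\kappa$ be the least cardinal with $\lambda\preceq\mu$, and let $f,g$ witness $P\le_T[\mu]^{<\kappa}$. Choose $\theta\ne\mathrm{cf}(\mu)$ from $\{\aleph_0,\aleph_1\}$ if $\kappa=\aleph_2$, and from $\{\aleph_1,\aleph_2\}$ if $\kappa>\aleph_2$.

For each cardinal $\tau\in[\kappa,\mu)$ we have $\lambda\not\preceq\tau$. So 1.8(1) gives $c(\tau)\le\lambda$. If $\kappa=\aleph_2$, then 1.8(2) also gives $u(\kappa,\tau)\le\lambda$. Take corresponding families on all ordinals below $\mu$ and form their union. In either case we get sets $k_\xi\in[\mu]^{<\kappa}$, for $\xi<\lambda$, such that each member of $[\mu]^{<\kappa}$ which is bounded in $\mu$ is covered by fewer than $\theta$ of them. For $a\in P$ put
$$K(a)=\bigcup_{\xi\in a}k_\xi,\qquad\widehat a=g(K(a)).$$

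Let $\sigma=\mathrm{cf}(\mu)$ if $\mathrm{cf}(\mu)<\kappa$, and let $\sigma=1$ otherwise. Given $x\in P$, write $f(x)$ as an increasing union $\bigcup_{j<\sigma}y_j$ of bounded subsets of $\mu$. Choose $s_j\in[\lambda]^{<\theta}$ with $y_j\subseteq K(s_j)$, and let $x^*=\bigcup_{j<\sigma}s_j$.

Suppose that $x^*\subseteq\bigcup_{i<\theta}a_i$. Each $s_j$ is included in some $a_{i(j)}$. There is $i<\theta$ such that $i(j)\le i$ for cofinally many $j<\sigma$. This follows from the regularity of $\theta$ if $\sigma<\theta$, and from that of $\sigma$ if $\sigma>\theta$. As the $y_j$ increase, $f(x)\subseteq K(a_i)$. Hence $x\subseteq\widehat{a_i}$.

QED

Proof of 1.2: By 1.4(2),(3), only (b)$\Rightarrow$(a) remains. Fix $F:\mathcal C\to P$ and $G:P\to\mathcal C$ such that $F(C)\subseteq a$ implies $G(a)\subseteq C$. Take $\theta$ and the two maps from 1.9. Let $S$ be the set of unions of those increasing sequences $\langle a_i:i<\theta\rangle$ in $P$ which satisfy
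$$a_j\in G(\widehat{a_i})\quad\text{whenever }i<j<\theta.$$
An intersection of fewer than $\kappa$ clubs is a club, so such a sequence can be built from any $a_0$. Thus $S$ is unbounded.

Let $C$ be a club, and suppose that $b=\bigcup_{i<\theta}a_i\in S$ includes $F(C)^*$. By 1.9, $F(C)\subseteq\widehat{a_i}$ for some $i$. Then $a_j\in G(\widehat{a_i})\subseteq C$ for all $j>i$, so $b\in C$. Now apply 1.4(1).

QED

Proof of 1.3: Necessity is 1.4(3). Suppose that $u=u(\kappa,\lambda)$ equals $\mathrm{cf}(\mathcal C)$. Then $u>\lambda$, so $u$ is singular or $u=\rho^+$ for a regular $\rho\ge\lambda$. By 1.8(2) and 1.4(5), $u\preceq\lambda$. Apply 1.4(6) and 1.2.

QED

**1.10 REMARKS:** (1) For example, let $\kappa$ be as in 1.3, and let $\lambda$ be regular with $2^\lambda=\lambda^+$. Then $(*)_{\kappa,\lambda}$ holds exactly when $u(\kappa,\lambda)>\lambda$. So here the obstruction in [Sh:698, 2.4(1)] is the only one.

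(2) If $\kappa$ is strongly inaccessible, then $P$ itself is sparse, and the hypothesis on $u(\kappa,\lambda)$ in 1.3 is not needed.

## Section 2: On the case $\kappa=\aleph_1$

In this section $\kappa=\aleph_1$. Theorem 2.2 gives an exact condition under an arithmetical hypothesis. Theorem 2.4 shows that under Martin's Maximum the sufficient condition of [Sh:698, 1.4] is also necessary.

We use the theorem of Engelking and Karłowicz [EK65] in the following form. If $\nu$ and $\tau$ are infinite and $\tau^\nu=\tau$, there is an *independent* family of $2^\tau$ functions $h_\alpha:\tau\to\nu$. This means that for every $A\in[2^\tau]^{\le\nu}$ and every $p:A\to\nu$, some $\xi<\tau$ satisfies $h_\alpha(\xi)=p(\alpha)$ for all $\alpha\in A$.

**2.1 DEFINITION:** A family $\langle x_\alpha:\alpha\in I\rangle$ in $P$ is *crowded* if there are an increasing continuous sequence $\langle a_i:i<\omega_1\rangle$ in $P$ and distinct indices $\alpha_i\in I$ with $x_{\alpha_i}\subseteq a_i$ for all $i<\omega_1$.

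Constant sequences are allowed, so a family which is not crowded is sparse.

**2.2 THEOREM:** Assume that $\mathrm{cf}(\lambda)=\aleph_0$ and that $\tau^{\aleph_1}<\lambda$ for all $\tau<\lambda$. **Then** $(*)_{\aleph_1,\lambda}$ holds if and only if some family $\langle x_\alpha:\alpha<2^{<\lambda}\rangle$ in $P$ is not crowded.

Proof: Fix infinite cardinals $\lambda_n$ increasing to $\lambda$, with $\lambda_n^{\aleph_1}=\lambda_n$.

Suppose that such a family is given. List as $\langle C_\alpha:\alpha<2^{<\lambda}\rangle$ the clubs $\{a:a\text{ is closed under }h\}$, where $h$ is a partial function from $[\lambda_n]^{<\omega}$ to $\lambda_n$ for some $n$. By Kueker's theorem, every club contains all countable sets closed under some $F:[\lambda]^{<\omega}\to\lambda$. Such an $F$ is the union of countably many partial functions as above. So every club includes an intersection of countably many $C_\alpha$. Put
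$$S=\{b\in P:(\forall\alpha)\,[x_\alpha\subseteq b\Rightarrow b\in C_\alpha]\}.$$
By 1.4(1) it suffices to show that $S$ is unbounded.

Let $a_0\in P$. As the family is sparse, we can build an increasing continuous sequence $\langle a_i:i<\omega_1\rangle$ with $a_{i+1}\in C_\alpha$ whenever $x_\alpha\subseteq a_i$. Then $x_\alpha\subseteq a_i$ implies $a_j\in C_\alpha$ for all $j>i$. If no $a_i$ lies in $S$, choose $\alpha_i$ with $x_{\alpha_i}\subseteq a_i$ and $a_i\notin C_{\alpha_i}$. The $\alpha_i$ are then distinct, so the family is crowded, a contradiction.

Conversely, let $S$ witness $(*)_{\aleph_1,\lambda}$. For each $n$ take an independent family of functions $h_{n,\alpha}:\lambda_n\to\omega_1$, for $\alpha<2^{\lambda_n}$. By 1.4(1), choose $x_{n,\alpha}\in P$ so that every member of $S$ including $x_{n,\alpha}$ is closed under $h_{n,\alpha}$. There are $2^{<\lambda}$ indices $(n,\alpha)$.

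Suppose that the sets $a_i$ and the indices $(n_i,\alpha_i)$ show this family to be crowded. For each $n$ choose $\xi_n<\lambda_n$ such that $h_{n,\alpha_i}(\xi_n)=i$ whenever $n_i=n$. Since $S$ is stationary, there is $b\in S$ containing every $\xi_n$, such that $i=b\cap\omega_1$ is a nonzero limit ordinal and $a_j\subseteq b$ for all $j<i$. By continuity, $x_{n_i,\alpha_i}\subseteq a_i\subseteq b$. Hence $i=h_{n_i,\alpha_i}(\xi_{n_i})\in b$, which is absurd.

QED

**2.3 REMARKS:** (1) By Fodor's lemma, a family is not crowded if each of its subfamilies of size $\aleph_1$ has a one-to-one choice function. In particular, the singletons serve in 2.2 when $\lambda$ is a strong limit.

(2) Under the singular cardinal hypothesis we now have an answer for every $\lambda>2^{\aleph_1}$. If $\mathrm{cf}(\lambda)=\aleph_0$, then 2.2 applies. Otherwise $u(\aleph_1,\lambda)=\lambda$, and $(*)_{\aleph_1,\lambda}$ fails by 1.4(3).

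(3) We do not obtain a ZFC criterion for $(*)_{\aleph_1,\lambda}$ in the remaining case, where $u(\aleph_1,\lambda)>\lambda$ and $\tau^{\aleph_1}\ge\lambda$ for some $\tau<\lambda$.

**2.4 THEOREM:** Assume Martin's Maximum. **Then** $(*)_{\aleph_1,\lambda}$ holds if and only if $\lambda$ is a strong limit cardinal of cofinality $\aleph_0$.

Proof: We use two consequences of Martin's Maximum.

(i) $\tau^{\aleph_1}=\tau$ for every regular $\tau\ge\aleph_2$ [FMS88].

(ii) Let $T\subseteq[H(\chi)]^{\aleph_0}$ be projective stationary, meaning that $\{N\in T:N\cap\omega_1\in E\}$ is stationary for every stationary $E\subseteq\omega_1$. Then $T$ includes an increasing continuous $\in$-chain of length $\omega_1$ [FJ98].

If $\mathrm{cf}(\lambda)>\aleph_0$, then $u(\aleph_1,\lambda)=\lambda$, trivially for $\lambda=\aleph_1$ and otherwise by (i). So $(*)_{\aleph_1,\lambda}$ fails. If $\mathrm{cf}(\lambda)=\aleph_0$, then 2.2 applies, and 2.3(1) settles the strong limit case. If $\lambda$ is not a strong limit, then $2^{<\lambda}>\lambda$ by König's theorem. So it is enough to show that every family $\bar x=\langle x_\alpha:\alpha<\lambda^+\rangle$ in $P$ is crowded.

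Let $T$ be the set of countable $N\prec H(\chi)$ such that $\bar x\in N$ and $x_\alpha\subseteq N$ for some $\alpha\in\lambda^+\setminus N$. To see that $T$ is projective stationary, let $E\subseteq\omega_1$ be stationary and let $F:[H(\chi)]^{<\omega}\to H(\chi)$. Choose $M\prec H(\chi)$ of size $\lambda$, closed under $F$, with $\lambda\cup\{\bar x\}\subseteq M$. Pick $\alpha\in\lambda^+\setminus M$. There is a countable $N\prec M$, closed under $F$, with $x_\alpha\cup\{\bar x\}\subseteq N$ and $N\cap\omega_1\in E$. This $N$ lies in $T$.

Take a chain $\langle N_i:i<\omega_1\rangle$ from (ii). Since $N_i\in N_{i+1}$, elementarity gives $\alpha_i\in N_{i+1}\setminus N_i$ with $x_{\alpha_i}\subseteq N_i$. The sets $N_i\cap\lambda$ and the indices $\alpha_i$ show that $\bar x$ is crowded.

QED

## Section 3: On the sharpness of the criteria

Part (1) of Theorem 3.1 shows that 1.2 needs $\kappa>\aleph_1$. Part (2) shows that the hypothesis on $u(\kappa,\lambda)$ cannot be dropped from 1.3.

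**3.1 THEOREM:** If a supercompact cardinal is consistent, then so is each of the following.

(1) For $\kappa=\aleph_1$ and $\lambda=\aleph_\omega$ we have $\mathcal C\le_T P$, but $(*)_{\kappa,\lambda}$ fails.

(2) For $\kappa=\aleph_2$ and some $\lambda$ we have $\mathrm{cf}(\mathcal C)=u(\kappa,\lambda)$, but $(*)_{\kappa,\lambda}$ fails.

The proof uses a weak form of Chang's conjecture. The argument for it is adapted from Hayut [Ha17, Theorem 16].

**3.2 LEMMA:** Let $\delta$ be supercompact, $\sigma\in\{\omega,\omega_1\}$ and $\lambda=\delta^{+\sigma}$. Assume that $\tau^\delta<\lambda$ for all $\tau<\lambda$. **Then** there is a cardinal $\mu\in(\aleph_1,\delta)$ with $\mu^{<\sigma}=\mu$ and the following property. For every family $\langle x_\alpha:\alpha<\lambda^+\rangle$ in $[\lambda]^{\le\mu}$ there is $A\subseteq\lambda^+$ of size $\mu^+$ with $|\bigcup_{\alpha\in A}x_\alpha|\le\mu$.

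Proof: Let $K$ be the set of cardinals $\mu\in(\aleph_1,\delta)$ with $\mu^{<\sigma}=\mu$. Suppose that each $\mu\in K$ has a counterexample $\bar x^\mu=\langle x^\mu_\alpha:\alpha<\lambda^+\rangle$. Take an elementary $j:V\to M$ with critical point $\delta$, such that $j(\delta)>\lambda^+$ and $M$ is closed under $\lambda^+$-sequences. Then $\lambda\in j(K)$. Let $\langle y_\beta:\beta<j(\lambda^+)\rangle$ be the value of $j(\mu\mapsto\bar x^\mu)$ at $\lambda$.

We have $j(\lambda)=\sup_{i<\sigma}j(\delta^{+i})$. For $\alpha<\lambda^+$ and $i<\sigma$,
$$y_{j(\alpha)}\cap j(\delta^{+i})=j(h)(\lambda),\quad\text{where }h(\mu)=x^\mu_\alpha\cap\delta^{+i}.$$
For each $i$ there are at most $(\delta^{+i})^\delta<\lambda$ such functions $h$. Hence $\bigcup_{\alpha<\lambda^+}y_{j(\alpha)}$ is a union of at most $\lambda$ sets of size $\le\lambda$. By the closure of $M$, the set $j[\lambda^+]$ shows in $M$ that the $y_\beta$ are not a counterexample for the cardinal $\lambda$. This contradicts elementarity.

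QED

Proof of 3.1: Start with GCH and a supercompact cardinal $\delta$. Let $\sigma=\omega$ for (1) and $\sigma=\omega_1$ for (2), and put $\lambda=\delta^{+\sigma}$. Apply Laver's preparation [La78], a forcing of size $\delta$ which makes the supercompactness of $\delta$ indestructible by $\delta$-directed closed forcing. Then add $\lambda^+$ Cohen subsets of $\delta^+$. In the resulting model $\delta$ is supercompact, and
$$(\delta^+)^\delta=\delta^+,\qquad\tau^\delta<\lambda\ \text{ for all }\tau<\lambda,\qquad 2^{\delta^+}=2^\lambda=\lambda^+.\tag{$\dagger$}$$
All this is preserved by forcing of size $<\delta$.

(1) Let $\mathcal K$ be the set of countable subsets of $\lambda$ in this model, so $|\mathcal K|=\lambda^+$. Let $\mathfrak c$ be its continuum. Force with $\mathrm{Col}(\omega,\mathfrak c)$, and call the extension $V$. Each countable $b\subseteq\lambda$ in $V$ is covered by an old set of old size $\mathfrak c$. That set includes only $\mathfrak c$ members of $\mathcal K$, and $\mathfrak c$ is now countable. So $\mathcal K$ is sparse in $V$.

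Working in $V$, take $\mu$ from 3.2. Below, $\mu^+$ always means $(\mu^+)^V$. Let $\mathcal Z$ be the set of all sequences $\bar z=\langle z_\xi:\xi<\mu^+\rangle$ of countable subsets of $\mu$. Put $W=\delta\cup\mathcal Z$, so $|W|=\delta$. Let $T$ be the set of countable $N\subseteq W$ such that
$$(\forall\bar z\in N\cap\mathcal Z)(\exists\xi\in\mu^+\setminus N)\ z_\xi\subseteq N.$$

The set $T$ is stationary. Given $F:[W]^{<\omega}\to W$, take $M\subseteq W$ of size $\mu$ which includes $\mu$ and is closed under $F$. Pick $\xi\in\mu^+\setminus M$. Some countable $N\subseteq M$ is closed under $F$ and includes $z_\xi$ for every $\bar z\in N\cap\mathcal Z$. This $N$ lies in $T$.

Let $Q$ be the usual forcing for shooting a chain through $T$. Its conditions are the increasing continuous sequences of members of $T$ of countable successor length, ordered by end extension. It has size $\delta$.

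The forcing $Q$ adds no $\omega$-sequences of ordinals. Indeed, given a condition and a name, take a countable $N\prec H(\chi)$ containing them and $Q$, with $N\cap W\in T$. Extend the condition $\omega$ times inside $N$ so as to meet all dense sets in $N$. The resulting chain has union $N\cap W$. Putting $N\cap W$ on top gives a condition which decides the name.

Let $H$ be $Q$-generic. It yields an increasing continuous sequence $\langle N_i:i<\omega_1\rangle$ in $T$ with union $W$. So in $V[H]$ we have $\delta^+=\aleph_2$ and $\lambda=\aleph_\omega$. Counting names and using $(\dagger)$, we also get $\tau^{\aleph_1}<\lambda$ for $\tau<\lambda$, and $2^{<\lambda}=2^\lambda=\lambda^+$. The family $\mathcal K$ is still sparse, since $P$ has not changed. By 1.4(2), $\mathrm{cf}(\mathcal C)\le2^\lambda=\lambda^+$. So 1.4(6) gives $\mathcal C\le_T P$.

By 2.2 it remains to show that every family $\langle x_\alpha:\alpha<\lambda^+\rangle$ of countable subsets of $\lambda$ in $V[H]$ is crowded. Each $x_\alpha$ lies in $V$. As $|Q|<\lambda^+$, one condition in $H$ decides $\lambda^+$ of them, so a subfamily of size $\lambda^+$ lies in $V$. By 3.2, there are in $V$ distinct indices $\alpha(\xi)$ of this subfamily, for $\xi<\mu^+$, and an injection $e:\bigcup_\xi x_{\alpha(\xi)}\to\mu$. Put $z_\xi=e[x_{\alpha(\xi)}]$. Then $\bar z\in\mathcal Z$, so $\bar z\in N_{i_0}$ for some $i_0$.

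For $i\ge i_0$ choose $\xi_i\in\mu^+\setminus N_i$ with $z_{\xi_i}\subseteq N_i$. There is a club $E\subseteq\omega_1\setminus i_0$ such that $\xi_j\in N_i$ whenever $i\in E$ and $i_0\le j<i$. The indices $\alpha(\xi_i)$ for $i\in E$ are therefore distinct. The sequence $\langle e^{-1}[N_i]:i\in E\rangle$ is increasing and continuous, and its term at $i$ includes $x_{\alpha(\xi_i)}$. So the family is crowded.

(2) In the model of $(\dagger)$ take $\mu$ from 3.2. Force with $\mathrm{Col}(\omega_1,\mu)$, which has size $\mu^{\aleph_0}=\mu$. In the extension let $\kappa=\aleph_2=\mu^+$. Since $\mathrm{cf}(\lambda)<\kappa$,
$$\lambda<u(\kappa,\lambda)\le\mathrm{cf}(\mathcal C)\le2^\lambda=\lambda^+,$$
so the required equation holds.

Suppose that $S$ witnesses $(*)_{\kappa,\lambda}$. By $(\dagger)$ there is an independent family of functions $h_\alpha:\delta^+\to\kappa$, for $\alpha<\lambda^+$. Choose $x_\alpha\in P$ so that every member of $S$ including $x_\alpha$ is closed under $h_\alpha$. By the $\mu^+$-chain condition, some ground model sequence of sets of size $\le\mu$ covers the $x_\alpha$ term by term. So 3.2 gives distinct $\alpha_i$, for $i<\kappa$, such that $x=\bigcup_{i<\kappa}x_{\alpha_i}$ lies in $P$.

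Choose $\xi<\delta^+$ with $h_{\alpha_i}(\xi)=i$ for all $i<\kappa$, and then choose $b\in S$ including $x\cup\{\xi\}$. It follows that $\kappa\subseteq b$, contradicting $|b|<\kappa$.

QED

**3.3 REMARK:** For comparison, add $\aleph_{\omega+1}$ Cohen subsets of $\aleph_2$ to $L$. As in the model for 3.1(1), we get $2^{\aleph_1}=\aleph_2$ and $2^{\aleph_2}=2^{\aleph_\omega}=\aleph_{\omega+1}$. Here $\square_{\aleph_\omega}$ holds. It yields $\aleph_{\omega+1}$ countable subsets of $\aleph_\omega$ such that every smaller subfamily has a one-to-one choice function (see [CFM01]). So $(*)_{\aleph_1,\aleph_\omega}$ holds by 2.2 and 2.3(1). In both models $P$ and $\mathcal C$ are Tukey equivalent to $[\aleph_{\omega+1}]^{<\aleph_1}$, yet the answers to Matet's question differ.
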